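\documentclass[11pt, oneside, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
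\newcommand{\sub}{\subseteq}
\newcommand{\iso}{\cong}
\renewcommand{\thepart}{\Alph{part}}

\title{Polynomial Parametrizations and the Third Homotopy Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skolem's parametrization problem asks when all the solutions of a system of equations over a ring can be obtained from one polynomial formula. We solve this problem over $\CC[t]$ for all homogeneous spaces of connected linear algebraic groups, all smooth toric varieties and all open subsets of affine space: the set $X(\CC[t])$ is a polynomial family exactly when $\pi_1(X)$ and $\pi_3(X)$ are finite. Necessity comes from a general lifting theorem. If $X$ is elliptic in the sense of Gromov, $P$ is connected, and every polynomial curve in $X$ lifts along a morphism $P \to X$, then $\pi_3(P) \to \pi_3(X)$ has finite cokernel. Van der Kallen's theorem that $\SL_n(\CC[t])$ is not boundedly generated by elementary matrices is a special case.
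\end{abstract}

\maketitle

\section{Introduction}
In this paper we will show that three Diophantine questions over the ring $R = \CC[t]$ are controlled by one topological invariant. The first concerns parametrizing the solutions of an equation, the second concerns lifting solutions along a morphism, and the third concerns word length in groups of polynomial matrices. In each case the invariant is the third homotopy group of the underlying complex variety.

We'll introduce the questions one at a time. Let $X$ be a complex variety, so that $X(R)$ is the set of \emph{polynomial curves} $\Af^1 \to X$. Homotopy and cohomology groups always refer to the analytic topology.

\subsection{Polynomial Families}
A \emph{polynomial family} in $X(R)$ is a subset of the form
\[\{\Phi(t, y_1(t), \ldots, y_N(t)) \colon y_1, \ldots, y_N \in R\},\]
where $\Phi \colon \Af^1 \times \Af^N \to X$ is a morphism. In other words it is the set of solutions produced by one formula with coefficients in $R$ and finitely many free parameters. There is no bound on the degrees of the parameters.

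The question of which solution sets are polynomial families goes back to Skolem \cite{Skolem}, who raised it for the equation $ad-bc=1$ over $\ZZ$. Carter and Keller \cite{CarterKeller} showed that $\SL_n(\ZZ)$ is boundedly generated by elementary matrices when $n \ge 3$, which makes it a polynomial family. Vaserstein \cite{Vaserstein} answered Skolem's question by parametrizing $\SL_2(\ZZ)$, and deduced parametrizations for many other groups and quadrics. His theorem on $\SL_2$ has been extended to quadratic number rings by Larsen and Nguyen \cite{LarsenNguyen}, and recently to all rings of $S$-integers in global function fields by Nguyen \cite{Nguyen}.

Over $\CC[t]$ the known answers point in both directions. Unimodular rows of length at least three form a polynomial family, because $R$ has stable rank two. On the other hand van der Kallen \cite{vdK} proved that $\SL_n(R)$ is not boundedly generated by elementary matrices. Together with Suslin's factorization theorem \cite{Suslin}, this shows that $\SL_n(R)$ is not a polynomial family. We aren't aware of an earlier criterion that decides between the two behaviours, and we'll prove the following one.

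\begin{theorem}[See Theorems \ref{homogeneous_thm}, \ref{open_thm} and \ref{toric_thm}] \label{intro_main}
Let $X$ be a homogeneous space of a connected complex linear algebraic group, a smooth toric variety, or a non-empty open subset of an affine space. The following are equivalent.
\begin{enumerate}
\item $X(R)$ is a polynomial family.
\item $X(R)$ is a finite union of polynomial families.
\item The groups $\pi_1(X)$ and $\pi_3(X)$ are finite.
\end{enumerate}
\end{theorem}

For instance, when $G$ is simple, $(G/H)(R)$ is a polynomial family if and only if the identity component of $H$ is not solvable. The polynomial solutions of $x_1^2 + \cdots + x_n^2 = 1$ form a polynomial family if and only if $n \ge 5$.

\subsection{Lifting Polynomial Curves}
A parametrization is a morphism from an affine space along which every polynomial curve lifts. We can ask, more generally, which morphisms $P \to X$ have this lifting property.

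For proper morphisms and curves of arbitrary genus, the corresponding question is answered in terms of rational connectedness by Graber, Harris and Starr \cite{GHS} and by Graber, Harris, Mazur and Starr \cite{GHMS}. Our morphisms need not be proper, so the issue is whether a lift can avoid the boundary. We'll work with targets that are \emph{elliptic} in the algebraic sense of Gromov \cite{Gromov} (Definition \ref{elliptic_def}). For these there is no obstruction at the level of points: by Arzhantsev \cite{Arzhantsev} and Kusakabe \cite{Kusakabe}, every elliptic variety is the image of an affine space. For curves there is an obstruction.

\begin{theorem}[See Theorem \ref{lifting_thm}] \label{intro_lifting}
Let $f \colon P \to X$ be a morphism from an arbitrary complex variety to an elliptic variety. If $P(R) \to X(R)$ is surjective, then $P$ has a connected component $P_0$ for which $\pi_3(P_0) \to \pi_3(X)$ has finite cokernel.
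\end{theorem}

No group action is involved in this statement. It implies, for example, that $\PP^2$ is the only smooth projective surface whose polynomial curves can be parametrized, and that the polynomial curves on a smooth cubic threefold cannot be.

\subsection{Bounded Generation}
If we apply Theorem \ref{intro_lifting} to a product of elementary matrices, viewed as a morphism $\Af^N \to \SL_n$, we recover van der Kallen's theorem over $\CC$. If we apply it to a product of commutators, which induces zero on $\pi_3$, we recover the theorem of Dennis and Vaserstein \cite{DennisVaserstein} that $\SL_n(R)$ has infinite commutator width. For products of subgroups we'll show that $\pi_3$ is the only obstruction.

\begin{theorem}[See Theorem \ref{generation_thm}]
Let $L$ be a simply connected semisimple group with no factor of rank one, and let $H_1, \ldots, H_k$ be connected closed subgroups. Then $L(R)$ is boundedly generated by the root elements together with the groups $H_i(R)$ if and only if the images of the groups $\pi_3(H_i)$ generate a subgroup of finite index in $\pi_3(L)$.
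\end{theorem}

\begin{remark}
Like van der Kallen's argument, our proof of Theorem \ref{intro_lifting} uses the fact that $\CC$ has infinite transcendence degree. We do not decide whether $\SL_n(\QQ[t])$ or $\SL_n(\ZZ[t])$ is boundedly generated by elementary matrices for $n \ge 3$. We also don't claim that condition (3) of Theorem \ref{intro_main} is sufficient for every elliptic variety.
\end{remark}

\subsection{Two-Forms on Spaces of Loops}
The obstruction is the rank of a two-form. A polynomial curve with $\gamma(0) = \gamma(1)$ restricts to a loop, and a linear functional on $\pi_3(X)$ gives a class of degree two on the loop space. Hodge theory lets us replace this class by a logarithmic two-form on any smooth algebraic family of loops, and ellipticity provides families on which the form has arbitrarily large rank. If such a family lifted to a variety on which the functional vanishes, a fixed power of the class would be zero.

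Bounding the rank of a two-form is Mumford's method for zero-cycles on surfaces \cite{Mumford}. Van der Kallen's proof rests on a similar unboundedness phenomenon for symbols in $K_2$, and two-forms on spaces of rational curves were studied by de Jong and Starr \cite{deJongStarr}. What we add is a construction of these forms directly from $\pi_3(X)$, together with a bound that applies to an arbitrary source $P$.

\subsection{Outline of the Paper}
The paper has two parts. Part \ref{part1} establishes the obstruction, and Part \ref{part2} constructs parametrizations when the obstruction vanishes.

In Section \ref{elliptic_section} we recall the facts we need about elliptic varieties and mixed Hodge structures, and we realize $\pi_3(X) \otimes \QQ$ as the third homology of a torus bundle over $X$. In Section \ref{form_section} we work out an example and then build the two-forms in general. The lifting theorem is proved in Section \ref{lifting_section}.

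Part \ref{part2} begins with bounded generation in Section \ref{generation_section}. We use this in Section \ref{homogeneous_section} to treat homogeneous spaces. Finally, Section \ref{toric_section} deals with open subsets of affine space and with toric varieties.

\part{The Obstruction} \label{part1}

\section{Elliptic Varieties} \label{elliptic_section}
By a \emph{variety} we'll mean a reduced separated scheme of finite type over $\CC$. It may be singular, reducible or disconnected.

\begin{definition} \label{elliptic_def}
A \emph{dominating spray} on a smooth variety $X$ is an algebraic vector bundle $E \to X$ with a morphism $s \colon E \to X$ such that, for every $x \in X$, we have $s(0_x) = x$ and the restriction $s \colon E_x \to X$ is a submersion at $0_x$. A smooth connected variety is \emph{elliptic} if it has a dominating spray.
\end{definition}

\begin{examples} \label{elliptic_examples}
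\begin{enumerate}
\item Suppose that $u_1, \ldots, u_n$ are actions of the additive group on a smooth connected variety $X$, and that their vector fields span every tangent space. Then $(x,y) \mapsto u_1(y_1) \cdots u_n(y_n)x$ is a dominating spray on the trivial bundle $X \times \Af^n$. These are the only sprays needed for Theorem \ref{intro_main}.
\item A smooth connected complete variety covered by open subsets of affine space is elliptic \cite{AKZ}. This applies to all smooth projective rational surfaces.
\item A smooth projective cubic hypersurface of dimension at least two is elliptic \cite{KalimanZaidenberg}.
\end{enumerate}
\end{examples}

\subsection{Mixed Hodge Structures}
We'll use the following results of Deligne \cite{DeligneII, DeligneIII}, for which see also \cite{PetersSteenbrink}.
\begin{itemize}
\item[(H1)] The cohomology of a variety, or of a variety relative to a closed subvariety, has a functorial mixed Hodge structure. It is compatible with cup products, K\"unneth isomorphisms and long exact sequences.
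\item[(H2)] If $V$ is smooth, the Hodge types $(p,q)$ of $H^k(V)$ satisfy $p,q \le k$ and $p+q \ge k$. If $\ol V$ is a smooth compactification with normal crossing boundary $D$, then $W_kH^k(V)$ is the image of $H^k(\ol V)$, and $\Fil^kH^k(V;\CC) = H^0(\ol V, \Omega^k(\log D))$.
\item[(H3)] Every mixed Hodge structure has a splitting $H_\CC = \bigoplus I^{p,q}$ which is functorial and compatible with tensor products. We have $\Fil^r = \bigoplus_{p \ge r} I^{p,q}$ and $W_w \otimes \CC = \bigoplus_{p+q \le w} I^{p,q}$, and $I^{p,q}$ maps isomorphically onto the $(p,q)$ part of $\mathrm{gr}^W_{p+q}$.
\end{itemize}

\begin{lemma} \label{dominant_lemma}
Let $V' \to V$ be a dominant morphism of smooth connected varieties. Then pullback is injective on $\Fil^kH^k(V;\CC)$.
\end{lemma}

\begin{proof}
By (H2), on this subspace the map is the pullback of logarithmic $k$-forms. A dominant morphism is generically a submersion, so the pullback of a non-zero form is non-zero.
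\end{proof}

\subsection{Removing the Lower Homotopy Groups}
An elliptic variety receives a dominant morphism from an affine space, namely from any fiber of $E$. This already restricts its topology.

\begin{lemma} \label{pi1_lemma}
If a smooth connected variety $X$ is dominated by an affine space then $\pi_1(X)$ is finite. In particular this holds if $X(R)$ is a finite union of polynomial families.
\end{lemma}

\begin{proof}
After restricting to a general affine subspace we have a generically finite dominant morphism $e \colon \Af^n \to X$. It is a finite covering over a dense open set $U \sub X$. The map $\pi_1(U) \to \pi_1(X)$ is surjective, and it kills the finite index subgroup $\pi_1(e^{-1}U)$ because $\Af^n$ is simply connected.

For the second statement, let the families be given by morphisms $\Phi_i$. They contain all the constant curves, so the images of the $\Phi_i$ cover $X$, and one of the $\Phi_i$ is dominant.
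\end{proof}

The next construction is the universal torsor of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{lemma} \label{torsor_lemma}
Let $X$ be a simply connected elliptic variety. There is a torus $T$ and an algebraic $T$-torsor $\varpi \colon Y \to X$ with the following properties.
\begin{enumerate}
\item The natural maps give isomorphisms $\pi_3(X) \otimes \QQ \iso \pi_3(Y) \otimes \QQ \iso H_3(Y;\QQ)$.
\item If $T_0$ is a fiber of $\varpi$, then $H^3(Y,T_0;\QQ) \to H^3(Y;\QQ)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
First we check that every class in $H^2(X;\ZZ)$ is the Chern class of an algebraic line bundle. Let $\ol X$ be a smooth compactification with normal crossing boundary $D$, and let $n = \dim X$. Both $X$ and $\ol X$ are dominated by an affine space, so $\Fil^2H^2$ vanishes for both by Lemma \ref{dominant_lemma}. By (H2) and Hodge symmetry, both $H^2(X)$ and $H^2(\ol X)$ are purely of type $(1,1)$. Hence every class in $H^2(\ol X;\ZZ)$ is a Chern class, and the cokernel of $H^2(\ol X;\ZZ) \to H^2(X;\ZZ)$ is torsion. This cokernel embeds in
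\[H^3(\ol X, X;\ZZ) \iso H^{\mathrm{BM}}_{2n-3}(D;\ZZ).\]
The singular locus of $D$ has real dimension at most $2n-4$, so the latter group embeds in $H^{\mathrm{BM}}_{2n-3}(D_{\mathrm{sm}};\ZZ) \iso H^1(D_{\mathrm{sm}};\ZZ)$, which is torsion-free. The cokernel is therefore zero.

Now choose line bundles whose Chern classes form a basis of $H^2(X;\ZZ) = \mathrm{Hom}(\pi_2(X),\ZZ)$, and let $Y$ be the associated torus torsor. The boundary map $\pi_2(X) \to \pi_1(T)$ is surjective with finite kernel. So $Y$ is simply connected, $\pi_2(Y)$ is finite, and $\pi_3(Y) = \pi_3(X)$. The rational Hurewicz theorem gives (1).

For (2), use the rational Serre spectral sequence of $\varpi$. The differential $d_2 \colon H^1(T) \to H^2(X)$ is an isomorphism. By multiplicativity, the differential
\[d_2 \colon \Lambda^3H^1(T) \to H^2(X) \otimes \Lambda^2H^1(T)\]
is the Koszul differential, which is injective. Thus $H^3(Y;\QQ) \to H^3(T_0;\QQ)$ is zero.
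\end{proof}

\section{Construction of the Two-Forms} \label{form_section}

\subsection{An Example with $X = \Af^2 \setminus \{0\}$}
Before the general construction, let's look at a case where everything can be written down. Nothing later depends on this example.

A polynomial curve in $X = \Af^2 \setminus \{0\}$ is a pair $(p,q)$ of coprime polynomials. Fix $d \ge 2$. Let $S$ be the variety of tuples $(z_1, \ldots, z_d, c_1, \ldots, c_d)$ where the $z_i$ are distinct points of $\CC \setminus \{0,1\}$, the $c_i$ are non-zero, and the numbers $w_i = 1 - 1/z_i$ have product $1$. Set $p(t) = \prod_i (1 - t/z_i)$, and let $q$ be the polynomial of degree at most $d+1$ with
\[q(0) = q(1) = 1, \qquad q(z_i) = c_i.\]
This defines a family $\gamma \colon S \times \Af^1 \to X$ of curves that pass through $x_0 = (1,1)$ at $t=0$ and at $t=1$.

The group $H^3(X,x_0;\CC)$ is spanned by the Gysin image of the class $\dlog y$ on the divisor $\{x=0\}$. The preimage of this divisor is the union of the divisors $\{t = z_i\}$. Under the isomorphism
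\[H^{k+1}(S \times \Af^1, S \times \{0,1\}) \iso H^k(S),\]
the class of $\{t=z_i\}$ corresponds to a constant multiple of $\dlog w_i$. So, up to a non-zero constant, the pullback of our generator is the class of
\[\omega = \sum_{i=1}^d \dlog w_i \wedge \dlog c_i.\]
This is a logarithmic form of rank $2d-2$. By Lemma \ref{dominant_lemma}, the class of $\omega^{d-1}$ remains non-zero on every dense open subset of $S$, and on every finite cover of such a subset. We'll now produce classes with this property for an arbitrary elliptic variety.

\subsection{Algebraic Families of Loops}
Write $\Omega X$ for the space of continuous loops $[0,1] \to X$ based at a point $x_0$. The following lemma says that any compact family of loops can be deformed into a smooth algebraic family of polynomial loops. Its proof uses Gromov's composed sprays \cite{Gromov}, in the same way as the algebraic approximation theorems of Oka theory \cite{Forstneric}.

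\begin{lemma} \label{loops_lemma}
Let $X$ be elliptic, let $K$ be a finite CW complex, and let $\kappa \colon K \to \Omega X$ be continuous. There is a morphism $e \colon \Af^n \to X$ with $e(0) = x_0$ and a continuous map $\beta \colon K \to e^{-1}(x_0)$ such that
\begin{enumerate}
\item $e$ is a submersion at every point of $\beta(K)$, and
\item $\kappa$ is homotopic to the map sending $k$ to the loop $t \mapsto e(t\beta(k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s \colon E \to X$ be a dominating spray. For $l \ge 1$ let $A_l$ be the variety of sequences $(v_1, \ldots, v_l)$ with $v_1 \in E_{x_0}$ and $v_{j+1} \in E_{s(v_j)}$, and define $e_l \colon A_l \to X$ by $e_l(v_1, \ldots, v_l) = s(v_l)$. Then $A_{l+1}$ is the total space of the vector bundle $e_l^*E$. By the Quillen--Suslin theorem and induction, each $A_l$ is isomorphic to an affine space. We choose the isomorphism so that the sequence of zero vectors is the origin.

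Choose a $C^\infty$ sub-bundle $E' \sub E$ on which the vertical derivative of $s$ along the zero section is an isomorphism onto $TX$. The map sending $v \in E'_x$ to $(x,s(v))$ is a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood $\mathcal U$ of the diagonal in $X \times X$. Write $\nu$ for its inverse, so that
\[\nu(x,x') \in E_x, \qquad s(\nu(x,x')) = x', \qquad \nu(x,x) = 0_x.\]
After shrinking $\mathcal U$ we may assume that $s \colon E_x \to X$ is a submersion at $\nu(x,x')$.

Put $c(k,t) = \kappa(k)(t)$. By compactness there is an $l$ such that $(c(k,t),c(k,t')) \in \mathcal U$ whenever $|t-t'| \le 1/l$. Define a continuous map $b \colon K \times [0,1] \to A_l$ by
\[b(k,t) = (\nu(x_0,x_1), \ldots, \nu(x_{l-1},x_l)), \qquad x_j = c(k,\min(t,j/l)).\]
Then $e_l \circ b = c$ and $b(k,0) = 0$. Take $e = e_l$ and $\beta(k) = b(k,1)$. Varying $v_l$ alone shows that (1) holds. In the affine space $A_l$, linear interpolation between the paths $b(k,t)$ and $t\beta(k)$ fixes both endpoints, and composing it with $e$ gives (2).
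\end{proof}

\subsection{Transgression} \label{transgression_section}
For the rest of this section $X$ is a simply connected elliptic variety. Let $\varpi \colon Y \to X$ be the torsor of Lemma \ref{torsor_lemma}, let $T_0 = \varpi^{-1}(x_0)$, and fix $y_0 \in T_0$. Let $\Lambda$ be the space of continuous paths $[0,1] \to Y$ that start at $y_0$ and end in $T_0$. Because $\varpi$ is a fiber bundle, the projection $\Lambda \to \Omega X$ is a weak homotopy equivalence.

\begin{definition}
The \emph{transgression} is the map
\[\tau \colon H^3(Y,T_0;\CC) \to H^3(\Lambda \times [0,1], \Lambda \times \{0,1\};\CC) \iso H^2(\Lambda;\CC)\]
induced by evaluation of paths. An \emph{algebraic family of paths} is a smooth connected variety $S$ with a morphism $\wh\gamma \colon S \times \Af^1 \to Y$ sending $S \times \{0\}$ to $y_0$ and $S \times \{1\}$ into $T_0$. Restriction to $[0,1]$ gives a continuous map $S \to \Lambda$, and we write $\tau_S(a) \in H^2(S;\CC)$ for the pullback of $\tau(a)$.
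\end{definition}

The map $\tau_S$ is a morphism of mixed Hodge structures. Indeed, it is the pullback along the morphism of pairs $\wh\gamma$ followed by the K\"unneth isomorphism
\[H^3(S \times \Af^1, S \times \{0,1\}) \iso H^2(S) \otimes H^1(\Af^1,\{0,1\}),\]
and $H^1(\Af^1,\{0,1\})$ is one-dimensional of type $(0,0)$.

\begin{prop} \label{rank_prop}
For every $m \ge 1$ there is an algebraic family of paths $S$ with the following property. Every non-zero class $\alpha \in H^3(Y;\QQ)$ has a preimage $a \in H^3(Y,T_0;\CC)$ such that $\tau_{S'}(a)^m \ne 0$ whenever $S' \to S$ is a dominant morphism from a smooth connected variety.
\end{prop}

\begin{proof}
We'll first find a compact family of loops on which the $m^{\text{th}}$ powers are non-zero. Choose based maps $g_1, \ldots, g_r \colon S^2 \to \Omega Y$ that represent a basis of $\pi_2(\Omega Y) \otimes \QQ = \pi_3(Y) \otimes \QQ$. For each $i$, concatenating $m$ copies of $g_i$ gives a based map $(S^2)^m \to \Omega Y \sub \Lambda$. Let $K \to \Lambda$ be the wedge of these $r$ maps.

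Suppose that $b \in H^3(Y,T_0;\CC)$ has non-zero image in $H^3(Y;\CC)$. The value of $\tau(b)$ on $g_i$ is, up to sign, the value of this image on the corresponding three-sphere. By Lemma \ref{torsor_lemma}(1) it equals some $c \ne 0$ for at least one $i$. On the $i^{\text{th}}$ copy of $(S^2)^m$ the class $\tau(b)$ restricts to $c(\xi_1 + \cdots + \xi_m)$, where the $\xi_j$ are the standard generators. Its $m^{\text{th}}$ power is $m!\,c^m\xi_1 \cdots \xi_m$, so $\tau(b)^m$ is non-zero on $K$.

Next we make the family algebraic. Apply Lemma \ref{loops_lemma} to the composite $K \to \Lambda \to \Omega X$, obtaining $e$ and $\beta$. The set of points of $e^{-1}(x_0)$ at which $e$ is a submersion is a smooth variety. Let $S$ be its connected component containing the connected set $\beta(K)$. Torus torsors on affine space are trivial, so $e$ lifts to a morphism $\wh e \colon \Af^n \to Y$ with $\wh e(0) = y_0$. Then $\wh\gamma(v,t) = \wh e(tv)$ makes $S$ an algebraic family of paths. The composite $K \to S \to \Lambda$ is homotopic to our original map, since this is true after applying the weak equivalence $\Lambda \to \Omega X$. We conclude that
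\begin{equation} \label{nonzero_eq}
\tau_S(b)^m \ne 0 \quad \text{whenever $b$ has non-zero image in $H^3(Y;\CC)$.}
\end{equation}

Finally we pass to $S'$. Decompose $\alpha = \sum \alpha^{p,q}$ according to (H3). By Lemma \ref{torsor_lemma}(2) and functoriality of the splitting, each $\alpha^{p,q}$ has a preimage $a^{p,q} \in I^{p,q}H^3(Y,T_0)$. We take $a^{p,q} = 0$ when $\alpha^{p,q} = 0$, and set $a = \sum a^{p,q}$. Let $(p_0,q_0)$ be the lexicographically largest pair with $\alpha^{p_0,q_0} \ne 0$.

We claim that $p_0 \ge 2$. Let $w$ be the least integer with $\alpha \in W_w$. Since $Y$ is smooth, $w \ge 3$. The image of $\alpha$ in $\mathrm{gr}^W_w$ is non-zero and real, so it has a non-zero component of some type $(p,w-p)$ with $p \ge w/2$. This proves the claim.

It follows that $\omega = \tau_S(a^{p_0,q_0})$ lies in $\Fil^2H^2(S;\CC)$; that is, it is a logarithmic two-form. The class $\omega^m$ lies in $\Fil^{2m}H^{2m}(S;\CC)$, and it is non-zero by (\ref{nonzero_eq}). By Lemma \ref{dominant_lemma} its pullback to $S'$ is non-zero. By the choice of $(p_0,q_0)$, this pullback is exactly the component of $\tau_{S'}(a)^m$ in $I^{mp_0,mq_0}$. Therefore $\tau_{S'}(a)^m \ne 0$.
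\end{proof}

\section{The Lifting Theorem} \label{lifting_section}

\subsection{Families that Lift}
We need two more lemmas. The first is the usual spreading out argument, and it is the only place where we use the size of the field $\CC$.

\begin{lemma} \label{spread_lemma}
Let $f \colon P \to X$ be a morphism of varieties which is surjective on $R$-points, and let $\gamma \colon S \times \Af^1 \to X$ be a morphism with $S$ irreducible. There is a dominant morphism $S' \to S$ from a smooth connected variety, and a morphism $\delta \colon S' \times \Af^1 \to P$, such that $f \circ \delta$ is the pullback of $\gamma$.
\end{lemma}

\begin{proof}
All the data descend to a countable algebraically closed subfield $k \sub \CC$. Choose a point $v \in S(\CC)$ lying over the generic point of the model $S_k$, and choose a lift of the curve $\gamma(v,-)$ to $P$. The point, the lift and the equation relating them are all defined over some finitely generated $k$-subalgebra $A \sub \CC$. After inverting one element we may assume that $A$ is smooth over $k$. The morphism $\mathrm{Spec}\,A \to S_k$ is dominant by the choice of $v$. We take $S' = \mathrm{Spec}(A \otimes_k \CC)$, which is connected because $k$ is algebraically closed.
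\end{proof}

The second lemma is purely topological. We keep the notation of Section \ref{transgression_section}.

\begin{lemma} \label{nilpotent_lemma}
Let $g \colon Q \to Y$ be a morphism from a connected variety of dimension at most $d$. Let $a \in H^3(Y,T_0;\CC)$ be a class whose image $\alpha \in H^3(Y;\CC)$ vanishes on the image of $\pi_3(Q)$. If an algebraic family of paths $S' \times \Af^1 \to Y$ lifts to $Q$, then $\tau_{S'}(a)^{4d+1} = 0$.
\end{lemma}

\begin{proof}
Let $\Lambda_Q$ be the space of paths in $Q$ that start in $g^{-1}(y_0)$ and end in $g^{-1}(T_0)$. The map $S' \to \Lambda$ factors through $\Lambda_Q$. So it is enough to show that $u^{4d+1} = 0$, where $u \in H^2(\Lambda_Q;\CC)$ is the pullback of $\tau(a)$. Taking endpoints gives a Hurewicz fibration
\[\Lambda_Q \to B = g^{-1}(y_0) \times g^{-1}(T_0).\]

We claim that $u$ vanishes on each fiber. Let $\wt Q$ be the universal cover of $Q$. Since $\wt Q$ is simply connected, the Hurewicz map $\pi_3(\wt Q) \to H_3(\wt Q;\ZZ)$ is surjective, so $\alpha$ pulls back to zero on $\wt Q$. Now let $C$ be a path component of a fiber. The paths in $C$ are homotopic relative to their endpoints, so they lift continuously to paths in $\wt Q$ with fixed endpoints $q_0$ and $q_1$. The evaluation map therefore factors as
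\[(C \times [0,1], C \times \{0,1\}) \to (\wt Q,\{q_0,q_1\}) \to (Y,T_0).\]
The pullback of $a$ to $H^3(\wt Q,\{q_0,q_1\};\CC) = H^3(\wt Q;\CC)$ is the pullback of $\alpha$, which is zero. This proves the claim.

The variety $B$ has a triangulation of real dimension at most $4d$. For $0 \le i \le 4d$, let $B_i$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $i$-simplices. These $4d+1$ sets cover $B$, and each of them is a disjoint union of contractible open sets. By the claim, $u$ vanishes on the preimage of each $B_i$. A product of $4d+1$ classes that vanish on the respective members of an open cover is zero, so $u^{4d+1} = 0$.
\end{proof}

\subsection{Proof and First Consequences}

\begin{theorem} \label{lifting_thm}
Let $X$ be an elliptic variety, and let $f \colon P \to X$ be a morphism of varieties such that $P(R) \to X(R)$ is surjective. Then $P$ has a connected component $P_0$ for which $\pi_3(P_0) \to \pi_3(X)$ has finite cokernel.
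\end{theorem}

\begin{proof}
We can assume that $X$ is simply connected. Indeed, by Lemma \ref{pi1_lemma} the universal cover $X' \to X$ is finite, hence algebraic. If $E'$ is the pullback of $E$ to $X'$, the composite $E' \to E \to X$ given by the spray lifts to a morphism $E' \to X'$ which is the identity on the zero section. So $X'$ is elliptic. The morphism $P \times_X X' \to X'$ is surjective on $R$-points, and passing to covering spaces does not change $\pi_3$.

The group $\pi_3(X)$ is now finitely generated, so it is enough to find a component whose image spans $\pi_3(X) \otimes \QQ$. Let $\varpi \colon Y \to X$ be the $T$-torsor of Lemma \ref{torsor_lemma}. Put $d = \dim P + \dim T$, and let $\wh\gamma \colon S \times \Af^1 \to Y$ be the family given by Proposition \ref{rank_prop} for $m = 4d+1$.

Apply Lemma \ref{spread_lemma} to $\varpi \circ \wh\gamma$. We obtain a dominant morphism $S' \to S$ and a lift $\delta \colon S' \times \Af^1 \to P$, whose image lies in one connected component $P_0$. Let $Q = P_0 \times_X Y$. This is a $T$-torsor over $P_0$, so it is connected, it has dimension at most $d$, and $\pi_3(Q) = \pi_3(P_0)$. The pair $(\delta,\wh\gamma)$ lifts the family of paths over $S'$ to $Q$.

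Suppose that the image of $\pi_3(P_0)$ does not span $\pi_3(X) \otimes \QQ \iso H_3(Y;\QQ)$. Then some non-zero class $\alpha \in H^3(Y;\QQ)$ vanishes on the image of $\pi_3(Q)$. Proposition \ref{rank_prop} gives a preimage $a$ of $\alpha$ with $\tau_{S'}(a)^m \ne 0$. This contradicts Lemma \ref{nilpotent_lemma}.
\end{proof}

\begin{corollary} \label{necessity_cor}
If $X$ is elliptic and $X(R)$ is a finite union of polynomial families, then $\pi_3(X)$ is finite.
\end{corollary}

\begin{proof}
Apply the theorem to the disjoint union of the affine spaces $\Af^1 \times \Af^{N_i}$ that define the families.
\end{proof}

\begin{remark}
The proof only uses that each curve factors through one of these affine spaces. So the obstruction persists if we allow formulas that also involve derivatives, integrals, translates or compositions of the parameters, since any such expression is again a polynomial in $t$.
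\end{remark}

\begin{examples}
\begin{enumerate}
\item A smooth cubic threefold is elliptic and simply connected, with $b_3 = 10$. Since $\pi_3$ surjects onto $H_3$, its polynomial curves are not covered by finitely many polynomial families.
\item Let $X$ be a smooth connected projective surface such that $X(R)$ is a finite union of polynomial families. Then $X$ is unirational, hence rational, hence elliptic. A simply connected closed four-manifold with second Betti number $b \ge 1$ has $\pi_3$ of rank $b(b+1)/2 - 1$. So $b=1$ and $X = \PP^2$. Conversely $\PP^2(R)$ is a polynomial family, by Theorem \ref{homogeneous_thm} below. In particular an infinite $\pi_2$ is not an obstruction.
\end{enumerate}
\end{examples}

\part{Parametrizations} \label{part2}

\section{Bounded Generation by Subgroups} \label{generation_section}
In this section $L$ is a simply connected semisimple complex group with no simple factor of rank one. Fix a maximal torus and a Borel subgroup $B$ containing it. Each root $\beta$ gives a homomorphism $\iota_\beta \colon \SL_2 \to L$. For a commutative $\CC$-algebra $A$, the \emph{root elements} of $L(A)$ are the images of the elementary matrices of $\SL_2(A)$ under the maps $\iota_\beta$. We write $E(A)$ for the subgroup they generate. A group is \emph{boundedly generated} by a subset if, for some $N$, every element is a product of at most $N$ elements of that subset.

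Recall that $\pi_3$ of a simple complex group is infinite cyclic, and that every non-trivial homomorphism from $\SL_2$ into such a group is non-zero on $\pi_3$. For a morphism of varieties $\psi \colon \SL_2 \to L$ with $\psi(1) = 1$, we write $[\psi] \in \pi_3(L)$ for the image of a fixed generator of $\pi_3(\SL_2)$. The class of a pointwise product is the sum of the classes.

\subsection{Morphisms from $\SL_2$}
We'll rely on the following published results. In each of them $G$ is a simply connected simple complex group of rank at least two.
\begin{itemize}
\item[(K1)] For every commutative $\CC$-algebra $A$, the subgroup $E(A)$ is normal in $G(A)$ (Taddei \cite{Taddei}).
\item[(K2)] If $A$ is a smooth $\CC$-algebra then $G(A)/E(A) \to G(A[z])/E(A[z])$ is an isomorphism (Stavrova \cite[Theorem 1.3]{Stavrova}, extending work of Vorst, Abe and Wendt).
\item[(K3)] If $V$ is smooth and affine, two morphisms $V \to G$ agree in the $\Af^1$-homotopy category if and only if they are joined by a chain of morphisms $V \times \Af^1 \to G$ (Asok, Hoyois and Wendt \cite[Section 4.3]{AHW}).
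\item[(K4)] The $\Af^1$-fundamental sheaf of $G$ is the Milnor--Witt sheaf $\mathbf K_2^{\mathrm{MW}}$ if $G$ is symplectic, and the Milnor sheaf $\mathbf K_2^{\mathrm M}$ otherwise (Morel and Sawant \cite{MorelSawant}).
\end{itemize}
The last three results enter only through the next lemma.

\begin{lemma} \label{elementary_lemma}
Let $\psi \colon \SL_2 \to L$ be a morphism of varieties with $\psi(1) = 1$ and $[\psi] = 0$. There is an $N$ such that $\psi(h)$ is a product of at most $N$ root elements for every $h \in \SL_2(R)$.
\end{lemma}

\begin{proof}
We can treat each simple factor separately, so assume that $L$ is simple. The variety $\SL_2$ is $\Af^1$-equivalent to $S^1 \wedge \mathbb G_m^{\wedge 2}$. By \cite[Chapter 6]{Morel}, the group of pointed $\Af^1$-homotopy classes of maps $\SL_2 \to L$ is the value on $\CC$ of the second contraction of the $\Af^1$-fundamental sheaf. By (K4) this is $K_0^{\mathrm M}(\CC)$ or $K_0^{\mathrm{MW}}(\CC) = \mathrm{GW}(\CC)$, and both groups are infinite cyclic.

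Taking complex points defines a homomorphism from this group to $\pi_3(L) \iso \ZZ$. It is non-zero because $[\iota_\beta] \ne 0$, so it is injective. Hence $\psi$ is $\Af^1$-homotopic to the constant map $1$. By (K3) and (K2), $\psi$ lies in $E(\OO(\SL_2))$. Writing it as a finite product of root elements over $\OO(\SL_2)$ and evaluating at $h$ proves the lemma.
\end{proof}

\subsection{Two Factorizations}
The first factorization is the Bruhat decomposition over a principal ideal domain, as in Steinberg's lectures \cite[Section 8]{SteinbergLectures}.

\begin{lemma} \label{bruhat_lemma}
The group $L(R)$ is boundedly generated by the union of the subgroups $\iota_\beta(\SL_2(R))$.
\end{lemma}

\begin{proof}
Let $\mathbb K = \CC(t)$, and suppose that $g \in L(R)$ lies in the cell $B(\mathbb K)wB(\mathbb K)$. If $w \ne 1$, write $w = s_\beta w'$ with $\beta$ simple and $w'$ shorter than $w$. Then $g \in \iota_\beta(\SL_2(\mathbb K))B(\mathbb K)w'B(\mathbb K)$. Since $R$ is a principal ideal domain, every element of $\SL_2(\mathbb K)$ is the product of an element of $\SL_2(R)$ and an upper triangular matrix. So there is an $h \in \SL_2(R)$ such that $\iota_\beta(h)^{-1}g$ lies in the cell of $w'$.

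After at most $\dim L/B$ such steps we reach an element of $L(R) \cap B(\mathbb K) = B(R)$. This is a product of one value of each simple coroot and one root element for each positive root.
\end{proof}

The second factorization lets us divide homotopy classes by any positive integer $D$. It is a geometric form of the multiplicativity of Mennicke symbols \cite{BMS}, which also underlies the argument of Carter and Keller. Define a morphism $\mu_D \colon \SL_2 \to \SL_2$ by
\[\mu_D\begin{pmatrix} a & b \\ c & d \end{pmatrix} = \begin{pmatrix} a & b^D \\ -(-c)^D & r \end{pmatrix}, \qquad r = \frac{(ad-bc)^D - (-bc)^D}{a}.\]
Here $r$ is a polynomial, the determinant is $ar + (-bc)^D = 1$, and $\mu_D(1) = 1$. Taking the first row is a homotopy equivalence $\SL_2 \to \CC^2 \setminus \{0\}$, and the map $(a,b) \mapsto (a,b^D)$ has degree $D$. So $\mu_D$ acts on $\pi_3$ as multiplication by $D$.

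\begin{lemma} \label{root_lemma}
Every $g \in \SL_2(R)$ can be written as
\[g = \begin{pmatrix} 1 & 0 \\ v & 1 \end{pmatrix} \mu_D(h) \begin{pmatrix} 1 & u \\ 0 & 1 \end{pmatrix}\]
with $u,v \in R$ and $h \in \SL_2(R)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the first row of $g$. We can write $b = b_1^D + ua$ with $b_1,u \in R$. If $a = 0$ this holds because $b$ is a non-zero constant. Otherwise it holds because $b$ is a unit in the finite-dimensional $\CC$-algebra $R/(a)$, where every unit is a $D^{\text{th}}$ power. The pair $(a,b_1)$ is coprime, so it is the first row of some $h \in \SL_2(R)$. The matrices $g \left(\begin{smallmatrix} 1 & -u \\ 0 & 1 \end{smallmatrix}\right)$ and $\mu_D(h)$ then have the same first row and determinant $1$, so they differ by a lower unitriangular matrix on the left.
\end{proof}

\subsection{The Criterion}

\begin{prop} \label{generation_prop}
Let $\phi_1, \ldots, \phi_s \colon \SL_2 \to L$ be homomorphisms whose classes span $\pi_3(L) \otimes \QQ$. Then $L(R)$ is boundedly generated by the root elements together with the subgroups $\phi_j(\SL_2(R))$.
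\end{prop}

\begin{proof}
Fix a root $\beta$. Choose integers $D \ge 1$ and $n_1, \ldots, n_s$ with $D[\iota_\beta] = \sum_j n_j[\phi_j]$, and define $\psi \colon \SL_2 \to L$ by the equation
\[\iota_\beta(\mu_D(h)) = \psi(h)\,\phi_1(h^{n_1}) \cdots \phi_s(h^{n_s}).\]
Then $\psi(1) = 1$ and $[\psi] = 0$. By Lemma \ref{elementary_lemma}, the elements $\iota_\beta(\mu_D(h))$ with $h \in \SL_2(R)$ have bounded length in our generators. By Lemma \ref{root_lemma} the same is true of all elements of $\iota_\beta(\SL_2(R))$. Now apply Lemma \ref{bruhat_lemma}.
\end{proof}

\begin{remark} \label{levi_remark}
Let $H$ be a connected linear algebraic group, and let $M$ be a maximal connected semisimple subgroup. The solvable radical of $H$ is aspherical, so $\pi_3(M) = \pi_3(H)$. By choosing one root in each simple factor of $M$, we obtain homomorphisms $\phi_j \colon \SL_2 \to M$ whose images commute and whose classes form a basis of $\pi_3(H) \otimes \QQ$.
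\end{remark}

\begin{theorem} \label{generation_thm}
Let $H_1, \ldots, H_k$ be connected closed subgroups of $L$. Then $L(R)$ is boundedly generated by the root elements together with the groups $H_i(R)$ if and only if the images of the groups $\pi_3(H_i)$ generate a subgroup of finite index in $\pi_3(L)$.
\end{theorem}

\begin{proof}
Sufficiency follows from Remark \ref{levi_remark} and Proposition \ref{generation_prop}. Conversely, bounded generation gives a product $P$ of finitely many root subgroups and copies of the $H_i$ such that the multiplication map $P \to L$ is surjective on $R$-points. The image of $\pi_3(P)$ lies in the sum of the images of the groups $\pi_3(H_i)$. The Lie algebra of $L$ is spanned by nilpotent elements, so $L$ is elliptic by Example \ref{elliptic_examples}(1), and Theorem \ref{lifting_thm} applies.
\end{proof}

\section{Homogeneous Spaces} \label{homogeneous_section}

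\subsection{Choosing the Group}

\begin{lemma} \label{group_lemma}
Let $X$ be a homogeneous space of a connected linear algebraic group, and suppose that $\pi_1(X)$ is finite. Then $X = G/H$, where $G = U \rtimes L$ with $U$ unipotent and $L$ simply connected and semisimple. Moreover $X$ is elliptic, and $G(R) \to X(R)$ is surjective.
\end{lemma}

\begin{proof}
Write $X = G_1/H_1$, and let $G_2 \sub G_1$ be the product of the unipotent radical and the derived group of a Levi factor. Then $G_2$ is normal and $G_1/G_2$ is a torus. The map $X \to G_1/G_2H_1$ is a fiber bundle over a torus, with connected fibers, so it is surjective on $\pi_1$. This torus is therefore a point, which means that $G_2$ acts transitively. We obtain $G$ by replacing the semisimple part of $G_2$ with its simply connected cover. The Lie algebra of $G$ is spanned by the Lie algebras of unipotent one-parameter subgroups, so $X$ is elliptic by Example \ref{elliptic_examples}(1).

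For the last statement we need to know that every $H$-torsor on $\Af^1$ is trivial. Such a torsor reduces to the identity component $H^\circ$, because $\Af^1$ is simply connected. It is then trivial over $\CC(t)$ by Steinberg's theorem \cite[Theorem 1.9]{SteinbergRegular}, which says that connected linear groups have no non-trivial torsors over a perfect field of cohomological dimension one. The quotient of $H^\circ$ by a Borel subgroup is complete, so the torsor reduces to that Borel subgroup over all of $\Af^1$. Finally, torsors for a connected solvable group are trivial on $\Af^1$, since $\mathrm{Pic}(\Af^1)$ and $H^1(\Af^1,\OO)$ vanish.
\end{proof}

\subsection{The Classification}

\begin{theorem} \label{homogeneous_thm}
For a homogeneous space $X$ of a connected linear algebraic group, the three conditions of Theorem \ref{intro_main} are equivalent.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds then $\pi_1(X)$ is finite by Lemma \ref{pi1_lemma}. So $X$ is elliptic by Lemma \ref{group_lemma}, and $\pi_3(X)$ is finite by Corollary \ref{necessity_cor}.

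Now assume (3). Write $X = G/H$ as in Lemma \ref{group_lemma}, with base point $x_0$. Choose $M \sub H^\circ$ and $\phi_1, \ldots, \phi_s$ as in Remark \ref{levi_remark}. By Mostow's theorem \cite{Mostow} every reductive subgroup of $G$ lies in a Levi factor, so we may assume that $M \sub L$. The exact sequence
\[\pi_3(H) \to \pi_3(G) \to \pi_3(X)\]
shows that the classes $[\phi_j]$ span $\pi_3(L) \otimes \QQ$.

We first remove the factors of rank one. Write $L = \SL_2^{\,a} \times L'$, where $L'$ has no such factor. For each of the $a$ copies of $\SL_2$, some $\phi_j$ projects non-trivially to it, and hence isomorphically. There is only one such $j$, because the images of the $\phi_j$ commute. Two different copies cannot correspond to the same $j$, since the classes $[\phi_j]$ would then span only a line in the corresponding quotient $\QQ^2$ of $\pi_3(L) \otimes \QQ$. After renumbering, therefore, the product of $\phi_1, \ldots, \phi_a$ projects isomorphically onto $\SL_2^{\,a}$, while $\phi_{a+1}, \ldots, \phi_s$ take values in $L'$. It follows that
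\[L(R) = L'(R)M(R),\]
and that the classes $[\phi_j]$ with $j > a$ span $\pi_3(L') \otimes \QQ$.

Let $\mathcal E_N \sub L'(R)$ be the set of products of at most $N$ root elements. Apply (K1) over the ring $\OO(L')[z]$ to the conjugate of a root element with parameter $z$ by the generic element of $L'$. Specializing, we find a constant $c$ such that $g\mathcal E_1g^{-1} \sub \mathcal E_c$ for all $g \in L'(R)$. By Proposition \ref{generation_prop}, every element of $L'(R)$ is a product of boundedly many root elements and elements of $M(R) \cap L'(R)$. Moving the latter factors to the right replaces each root element by a conjugate. So there is an $N$ with $L'(R) \sub \mathcal E_NM(R)$.

Since $M$ fixes $x_0$, Lemma \ref{group_lemma} now gives
\[X(R) = U(R)L(R)x_0 = U(R)\,\mathcal E_N\,x_0.\]
Let $P$ be the product of $U$ with the list of all root subgroups of $L'$, repeated $N$ times. This variety is an affine space. We have shown that the morphism $P \to X$, which multiplies the entries and applies the result to $x_0$, is surjective on $R$-points.
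\end{proof}

\begin{corollary}
Let $G$ be a simple complex group and let $H$ be a closed subgroup. Then $(G/H)(R)$ is a polynomial family if and only if $H^\circ$ is not solvable.
\end{corollary}

\begin{proof}
The group $\pi_1(G/H)$ is finite. Since $\pi_2(H) = 0$, the group $\pi_3(G/H)$ is the cokernel of $\pi_3(H) \to \pi_3(G) \iso \ZZ$. By Remark \ref{levi_remark}, this map is non-zero exactly when $H^\circ$ has a non-trivial semisimple subgroup.
\end{proof}

\begin{examples}
Let $n \ge 2$.
\begin{enumerate}
\item The quadric $x_1^2 + \cdots + x_n^2 = 1$ is homogeneous under $\SO_n$ and is homotopy equivalent to $S^{n-1}$. Its $R$-points form a polynomial family exactly when $n \ge 5$. The case $n=4$ is Skolem's equation $ad-bc=1$.
\item The symmetric $n \times n$ matrices over $R$ with determinant $1$ are the $R$-points of $\SL_n/\SO_n$. They form a polynomial family exactly when $n \ge 3$. In these cases $\pi_3$ is finite but not zero.
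\item For a simple group $G$, the polynomial curves in a flag variety of $G$ form a polynomial family unless it is the variety of Borel subgroups.
\item Fix a complex $n \times n$ matrix $J$. The polynomial matrices $A(t)$ which are conjugate to $J$ for every $t$ form a polynomial family exactly when some Jordan block of $J$ occurs more than once. Indeed, the reductive part of the centralizer of $J$ is $\prod_i \GL_{m_i}$, where the $m_i$ are the multiplicities of the distinct blocks.
\end{enumerate}
\end{examples}

\section{Open Subsets of Affine Space and Toric Varieties} \label{toric_section}

\subsection{Shears}
Let $Z \sub \Af^n$ be a non-empty closed subset of codimension at least two, and let $X$ be its complement. We'll use the shears that fix $Z$, which go back to Gromov \cite{Gromov} and Winkelmann \cite{Winkelmann}. For our purposes the direction of the shear has to be one of the parameters.

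Consider the map $(x,v) \mapsto (x \wedge v, v)$ on $\Af^n \times \Af^n$. For $v \ne 0$ it gives the Pl\"ucker coordinates of the line through $x$ with direction $v$. Choose generators for the ideal of the closure of the image of $Z \times \Af^n$, and let $h_1(x,v), \ldots, h_k(x,v)$ be their pullbacks. These polynomials satisfy
\begin{equation} \label{shear_eq}
h_i(x + \lambda v, v) = h_i(x,v) \text{ for } \lambda \in \CC, \qquad h_i(z,v) = 0 \text{ for } z \in Z.
\end{equation}
For $x \in X$, let $W_x$ be the set of $v$ at which all the $h_i(x,v)$ vanish. The lines meeting the projective closure $\ol Z$ form a closed subset of the Grassmannian. So every non-zero $v \in W_x$ is the direction of a line joining $x$ to a point of $\ol Z$, and therefore
\begin{equation} \label{dimension_eq}
\dim W_x \le \dim Z + 1.
\end{equation}
Now define
\[\sigma(x;v,\lambda_1, \ldots, \lambda_k) = x + \Big(\sum_i \lambda_ih_i(x,v)\Big)v.\]
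If this point lies in $Z$, then by (\ref{shear_eq}) all the $h_i(x,v)$ vanish, so the point is $x$ itself. Thus $\sigma$ is a morphism $X \times \Af^{n+k} \to X$.

\begin{lemma} \label{open_elliptic_lemma}
The variety $X$ is elliptic.
\end{lemma}

\begin{proof}
For fixed $v$ and $i$, the maps $x \mapsto x + \lambda h_i(x,v)v$ define an action of the additive group on $X$. By (\ref{dimension_eq}) the complement of $W_x$ contains a basis, so the vector fields of these actions span $T_xX$ for every $x$. By quasi-compactness finitely many of them span every tangent space, and Example \ref{elliptic_examples}(1) applies.
\end{proof}

\begin{theorem} \label{open_thm}
Let $X = \Af^n \setminus Z$, where $Z$ is a proper closed subset. The three conditions of Theorem \ref{intro_main} are equivalent, and they hold exactly when $Z$ is empty or has codimension at least three.
\end{theorem}

\begin{proof}
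If $Z$ has codimension one then $\pi_1(X)$ is infinite, and all three conditions fail by Lemma \ref{pi1_lemma}. If $Z$ has codimension two then $X$ is $2$-connected and $H^3(X;\QQ) \iso H^{\mathrm{BM}}_{2n-4}(Z;\QQ)$ is non-zero. So $\pi_3(X)$ is infinite, and all three conditions fail by Lemma \ref{open_elliptic_lemma} and Corollary \ref{necessity_cor}.

In the remaining case $X$ is $4$-connected, so (3) holds. We prove (1) by induction on $n$. There is nothing to prove if $Z$ is empty, which is always so when $n \le 2$. Otherwise choose an affine hyperplane $\Pi$ containing no component of $Z$. Then $Z \cap \Pi$ is empty or has codimension at least three in $\Pi$, so $(X \cap \Pi)(R)$ is a polynomial family.

Let $\gamma \in X(R)$. By (\ref{dimension_eq}), the set of pairs $(t,v)$ with $v \in W_{\gamma(t)}$ has dimension at most $\dim Z + 2 \le n-1$. So we can choose a vector $v$, not parallel to $\Pi$, which lies in no $W_{\gamma(t)}$. The polynomials $h_i(\gamma(t),v)$ have no common zero, so they generate the unit ideal of $R$.

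Write $\gamma = \gamma_1 + pv$, where $p \in R$ and $\gamma_1$ is a polynomial curve in $\Pi$. By (\ref{shear_eq}) we have $h_i(\gamma_1,v) = h_i(\gamma,v)$. Hence $\gamma_1$ avoids $Z$, and there are $\lambda_i \in R$ with $p = \sum_i \lambda_ih_i(\gamma_1,v)$. In other words
\[\gamma = \sigma(\gamma_1;v,\lambda_1, \ldots, \lambda_k).\]
Substituting a parametrization of $(X \cap \Pi)(R)$ into $\sigma$ therefore gives a parametrization of $X(R)$.
\end{proof}

\subsection{Toric Varieties}

\begin{theorem} \label{toric_thm}
For a smooth toric variety $X$, the three conditions of Theorem \ref{intro_main} are equivalent. They hold exactly when the rays of the fan span the ambient vector space and every two rays lie in a common cone.
\end{theorem}

\begin{proof}
If the rays do not span then $X$ has a non-trivial torus as a direct factor. In that case $\pi_1(X)$ is infinite and all three conditions fail.

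Otherwise Cox's construction \cite{Cox} gives a torsor $X' \to X$ for a diagonalizable group $\Gamma$, where $X' = \Af^n \setminus Z$ has one coordinate for each ray. The components of $Z$ are the coordinate subspaces cut out by the minimal sets of rays that do not lie in a common cone. In particular they have codimension at least two, and they all have codimension at least three exactly when every two rays lie in a common cone. The group $\pi_1(X) = \pi_0(\Gamma)$ is finite, and $\pi_3(X) = \pi_3(X')$. Note also that $\Gamma$-torsors on affine spaces are trivial.

If $\pi_3(X)$ is finite then $X'(R)$ is a polynomial family by Theorem \ref{open_thm}. It maps onto $X(R)$, so (1) holds.

Conversely, suppose that (2) holds. Then there is a finite disjoint union $P$ of affine spaces and a morphism $P \to X$ which is surjective on $R$-points. Its pullback $P \times \Gamma \to X'$ is also surjective on $R$-points, and every component of $P \times \Gamma$ has trivial $\pi_3$. Since $X'$ is elliptic, Theorem \ref{lifting_thm} shows that $\pi_3(X') = \pi_3(X)$ is finite.
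\end{proof}

\begin{thebibliography}{GHMS05}

\bibitem[AHW18]{AHW} A. Asok, M. Hoyois and M. Wendt. Affine representability results in $\Af^1$-homotopy theory, II: principal bundles and homogeneous spaces. \emph{Geom. Topol.} 22 (2018).

\bibitem[AKZ24]{AKZ} I. Arzhantsev, S. Kaliman and M. Zaidenberg. Varieties covered by affine spaces, uniformly rational varieties and their cones. \emph{Adv. Math.} 437 (2024).

\bibitem[Arz23]{Arzhantsev} I. Arzhantsev. On images of affine spaces. \emph{Indag. Math.} 34 (2023).

\bibitem[BMS67]{BMS} H. Bass, J. Milnor and J.-P. Serre. Solution of the congruence subgroup problem for $\SL_n$ ($n \ge 3$) and $\mathrm{Sp}_{2n}$ ($n \ge 2$). \emph{Publ. Math. IH\'ES} 33 (1967).

\bibitem[CK83]{CarterKeller} D. Carter and G. Keller. Bounded elementary generation of $\SL_n(\OO)$. \emph{Amer. J. Math.} 105 (1983).

\bibitem[Cox95]{Cox} D. Cox. The homogeneous coordinate ring of a toric variety. \emph{J. Algebraic Geom.} 4 (1995).

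\bibitem[CTS87]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. La descente sur les vari\'et\'es rationnelles, II. \emph{Duke Math. J.} 54 (1987).

\bibitem[Del71]{DeligneII} P. Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem[Del74]{DeligneIII} P. Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. IH\'ES} 44 (1974).

\bibitem[dJS04]{deJongStarr} A. J. de Jong and J. Starr. Cubic fourfolds and spaces of rational curves. \emph{Illinois J. Math.} 48 (2004).

\bibitem[DV88]{DennisVaserstein} R. K. Dennis and L. Vaserstein. On a question of M. Newman on the number of commutators. \emph{J. Algebra} 118 (1988).

\bibitem[For06]{Forstneric} F. Forstneri\v{c}. Holomorphic flexibility properties of complex manifolds. \emph{Amer. J. Math.} 128 (2006).

\bibitem[GHMS05]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr. Rational connectedness and sections of families over curves. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).

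\bibitem[GHS03]{GHS} T. Graber, J. Harris and J. Starr. Families of rationally connected varieties. \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem[Gro89]{Gromov} M. Gromov. Oka's principle for holomorphic sections of elliptic bundles. \emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem[Kus22]{Kusakabe} Y. Kusakabe. Surjective morphisms onto subelliptic varieties. arXiv:2212.06412.

\bibitem[KZ24]{KalimanZaidenberg} S. Kaliman and M. Zaidenberg. Algebraic Gromov's ellipticity of cubic hypersurfaces. arXiv:2402.04462.

\bibitem[LN21]{LarsenNguyen} M. Larsen and D. Q. N. Nguyen. Polynomial parametrization for $\SL_2$ over quadratic number rings. \emph{Int. Math. Res. Not.} (2021).

\bibitem[Mor12]{Morel} F. Morel. \emph{$\Af^1$-Algebraic Topology over a Field}. Lecture Notes in Mathematics 2052, Springer, 2012.

\bibitem[Mos56]{Mostow} G. D. Mostow. Fully reducible subgroups of algebraic groups. \emph{Amer. J. Math.} 78 (1956).

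\bibitem[MS23]{MorelSawant} F. Morel and A. Sawant. Cellular $\Af^1$-homology and the motivic version of Matsumoto's theorem. \emph{Adv. Math.} 434 (2023).

\bibitem[Mum68]{Mumford} D. Mumford. Rational equivalence of 0-cycles on surfaces. \emph{J. Math. Kyoto Univ.} 9 (1968).

\bibitem[Ngu26]{Nguyen} D. Q. N. Nguyen. Polynomial parametrization of $\SL_2$ over global function field rings. arXiv:2610.12705.

\bibitem[Sko38]{Skolem} T. Skolem. \emph{Diophantische Gleichungen}. Springer, 1938.

\bibitem[Sta14]{Stavrova} A. Stavrova. Homotopy invariance of non-stable $K_1$-functors. \emph{J. K-Theory} 13 (2014).

\bibitem[Ste65]{SteinbergRegular} R. Steinberg. Regular elements of semisimple algebraic groups. \emph{Publ. Math. IH\'ES} 25 (1965).

\bibitem[Ste68]{SteinbergLectures} R. Steinberg. \emph{Lectures on Chevalley Groups}. Yale University, 1968.

\bibitem[Sus77]{Suslin} A. Suslin. On the structure of the special linear group over polynomial rings. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41 (1977).

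\bibitem[Tad86]{Taddei} G. Taddei. Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau. \emph{Contemp. Math.} 55, part II (1986).

\bibitem[Vas10]{Vaserstein} L. Vaserstein. Polynomial parametrization for the solutions of Diophantine equations and arithmetic groups. \emph{Ann. of Math.} 171 (2010).

\bibitem[vdK82]{vdK} W. van der Kallen. $\SL_3(\CC[X])$ does not have bounded word length. In \emph{Algebraic K-Theory, Part I}, Lecture Notes in Mathematics 966, Springer, 1982.

\bibitem[Win90]{Winkelmann} J. Winkelmann. On automorphisms of complements of analytic subsets in $\CC^n$. \emph{Math. Z.} 204 (1990).

\end{thebibliography}

\end{document}
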